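\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Shape of molecules and spectrum of fully polarized dipolar BECs: Sharp conditions for the finite-size instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field theory of fully polarized dipolar BECs in which the dipole potential acts only outside the region where two molecules overlap. We obtain the Bogoliubov spectrum for molecules of any shape and prove that its stability depends monotonically on the shape. Contrary to an earlier prediction, spheres have no short-wavelength instability at any density while sound is stable, and neither do oblate spheroids. Prolate spheroids have one beyond a single critical aspect ratio, which lies between $1.4$ and $5$. For convex bodies of revolution we find the sharp upper bound, $0.0793\,C_{dd}$, on the width of the unstable window of contact couplings. For the reversed dipolar sign, rods and discs exchange roles and the constant is $0.1847$. Next we prove that, for slender molecules near the upper edge of the window, the uniform state is the global energy minimum exactly up to the instability. It then passes continuously into a modulated state, whose limiting form is a stack of tilted layers with explicit energy and contrast.
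\end{abstract}

\maketitle

Dipolar Bose-Einstein condensates (BECs) have been studied for a quarter of a century, first with magnetic atoms \cite{Lahaye} and now also with polar molecules \cite{Bigagli,Zhang26}. Their standard description is the Gross-Pitaevskii equation with a contact term and the potential of point dipoles \cite{Yi,Goral}. This interaction contains no length, so in a uniform three-dimensional gas every instability begins with sound. A roton instability appears when a trap supplies the missing length \cite{Santos}.

A molecule has a length of its own. G\'oral, Rz\c{a}\.zewski and Pfau \cite{Goral} gave the Fourier transform of the dipole potential with a sphere removed. Andreev and Kuz'menkov \cite{AK} put a finite radius into the quantum hydrodynamic equations and predicted a new short-wavelength instability, leaving the shape of the molecules aside. Yukalov and Yukalova \cite{Yukalov} used the spherical cutoff as well, and found bulk rotons after adding screening at large distances. For classical aligned rods the shape is known to change the mean dipolar energy \cite{Teixeira}. We know of no treatment of the condensate spectrum with a non-spherical short-distance cutoff. In this letter we determine how the shape controls the short-wavelength instability, how strong this instability can be, and what state it produces. The results are labelled (A)--(E). They are exact statements about the mean-field model of Ref.~\cite{AK}, extended to general shapes.

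Let the dipoles point along $z$. Their potential is $C_{dd}D(\mathbf r)$, where
\begin{equation}\label{D}
D(\mathbf r)=\frac{1-3z^2/r^2}{4\pi r^3}=-\partial_z^2\frac1{4\pi r},\qquad \mathbf r\ne0.
\end{equation}
For static dipoles $C_{dd}=4\pi d^2$. We also allow $C_{dd}<0$, which is realized by rotating or microwave fields \cite{Giovanazzi,Deng}. We write $\rho^2=x^2+y^2$. The cone $\rho^2=2z^2$ separates the polar region, where $D<0$, from the equatorial region, where $D>0$. We call it the magic cone.

Let $\Omega$ be the set of relative positions at which two aligned molecules overlap. It is bounded, symmetric under $\mathbf r\to-\mathbf r$, and contains a neighbourhood of the origin. For a convex centrally symmetric molecule, $\Omega$ is the molecule enlarged twice. We also admit two limiting bodies, an infinite cylinder $Z$ along $z$ and an infinite slab $S$ normal to $z$. On both of them $D$ is absolutely integrable at infinity.

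With $\Omega$ removed from the dipolar integral, the hydrodynamic equations are
\begin{equation}\label{cont}
\partial_tn+\nabla\cdot(n\mathbf v)=0
\end{equation}
and
\begin{multline}\label{euler}
m(\partial_t+\mathbf v\cdot\nabla)\mathbf v=\nabla\Bigl[\frac{\hbar^2}{2m}\frac{\Delta\sqrt n}{\sqrt n}-gn\\
-C_{dd}\int_{\mathbf r'\notin\Omega}D(\mathbf r')\,n(\mathbf r-\mathbf r')\,d\mathbf r'\Bigr].
\end{multline}
Here $n$ is the concentration, $\mathbf v$ is the velocity field, and $g$ is the contact coupling.

We linearize about $n=n_0$, $\mathbf v=0$, with perturbations proportional to $e^{i\mathbf k\cdot\mathbf r-i\omega t}$. The last two terms of (\ref{euler}) then give the effective coupling $g+C_{dd}U(\mathbf k)$, where $U$ is the Fourier transform of $D$ restricted to the outside of $\Omega$. The principal-value transform of $D$ over all space is $\cos^2\theta-1/3$, with $\cos\theta=k_z/k$. Subtracting the integral over $\Omega$ gives $U=M-N$, where
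\begin{align}
N&=\frac13+{\rm p.v.}\!\int_\Omega D\,d\mathbf r,\label{N}\\
M(\mathbf k)&=\cos^2\theta+\int_\Omega D(\mathbf r)(1-\cos\mathbf k\cdot\mathbf r)\,d\mathbf r.\label{M}
\end{align}
The number $N$ is the depolarization factor at the centre of $\Omega$ \cite{LL}. The spectrum for an arbitrary shape is therefore
\begin{equation}\label{spectrum}
\omega^2=\frac{\hbar^2k^4}{4m^2}+\frac{n_0k^2}{m}\bigl[g-C_{dd}N+C_{dd}M(\mathbf k)\bigr].
\end{equation}

For a sphere $B$ of radius $b$ we have $N=1/3$ and the known expression \cite{Goral,Yukalov}
\begin{equation}\label{sphere}
U=\Bigl(\cos^2\theta-\frac13\Bigr)F(kb),\quad F(x)=3\,\frac{\sin x-x\cos x}{x^3}.
\end{equation}
The function $F$ decreases from $1$ to its minimum $-0.086$ at $x=5.76$, and $|F|<0.09$ afterwards. Reference \cite{AK} has $U=\cos^2\theta\cos kb$ instead. That expression results if $1/r$ is cut off first and differentiated afterwards, which adds surface layers on the sphere that are absent from (\ref{euler}). For any $\Omega$, the function $U$ differs from (\ref{sphere}) by the transform of an integrable function. Hence it is continuous for $\mathbf k\neq0$ and vanishes as $k\to\infty$.

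To treat both signs of $C_{dd}$ together, put
\[
N_+=N,\quad N_-=1-N,\quad M_+=M,\quad M_-=1-M,
\]
where the index is the sign of $C_{dd}$. The bracket in (\ref{spectrum}) equals $g-g_p+|C_{dd}|M_\pm$, with $g_p=|C_{dd}|N_\pm$. As $k\to0$, we have $M_+\to\cos^2\theta$ and $M_-\to\sin^2\theta$. Define
\begin{equation}\label{delta}
\delta_\pm(\Omega)=-\inf_{\mathbf k}M_\pm(\mathbf k)\ge0,\qquad g_r=g_p+|C_{dd}|\delta_\pm .
\end{equation}
For $g<g_p$ sound is unstable at every density. For $g\ge g_r$ the whole spectrum is real at every density. For $g_p<g<g_r$ sound is stable in all directions, but a mode of finite wavelength becomes unstable above a critical density $n_c$. This is the finite-size instability, and it exists if and only if $\delta_\pm>0$. Both $N$ and $\delta_\pm$ are unchanged by dilations of $\Omega$, so they depend on the shape alone.

Our main tool is a comparison of shapes. We say that $\Omega'$ is more elongated than $\Omega$, and write $\Omega'\succ\Omega$, if after a suitable dilation $\Omega'\setminus\Omega$ lies in the polar region and $\Omega\setminus\Omega'$ lies in the equatorial region. Let $T$ be the union of these two pieces. In passing from $\Omega$ to $\Omega'$ we add only negative values of $D$ and remove only positive ones. Thus (\ref{N}) and (\ref{M}) give
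\begin{align}
\Delta N\equiv N_\Omega-N_{\Omega'}&=\int_T|D|\,d\mathbf r,\nonumber\\
M_\Omega-M_{\Omega'}&=\int_T|D|(1-\cos\mathbf k\cdot\mathbf r)\,d\mathbf r.\label{compare}
\end{align}
The last integral lies between $0$ and $2\Delta N$ for every $\mathbf k$. Taking infima, we obtain the monotonicity law
\begin{equation}\label{mono}
\begin{split}
0&\le\delta_+(\Omega')-\delta_+(\Omega)\le2\Delta N,\\
0&\le\delta_-(\Omega)-\delta_-(\Omega')\le2\Delta N.
\end{split}
\end{equation}

For the sphere, formula (\ref{sphere}) gives
\begin{equation}\label{Mball}
\begin{split}
3M_+&=(1-F)\sin^2\theta+(1+2F)\cos^2\theta,\\
3M_-&=(2+F)\sin^2\theta+2(1-F)\cos^2\theta .
\end{split}
\end{equation}
Both are positive, so $\delta_\pm(B)=0$. Together with (\ref{mono}) this proves the first result, which needs neither convexity nor axial symmetry.

(A) \emph{If $B\succ\Omega$, then $\delta_+=0$. If $\Omega\succ B$, then $\delta_-=0$. In particular, spherical molecules have no finite-size instability for either sign of $C_{dd}$.}

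Let us now show that other shapes do have one. We write $p=(k_x^2+k_y^2)^{1/2}$ and $q=k_z$, and by symmetry take $q\geq0$. We need the transforms of $D$ outside a cylinder and outside a slab. Complementary transforms are used as long-distance cutoffs in numerical work \cite{Rozzi,Ronen}.

Take the cylinder $\rho<1$. The transform of $D$ in $z$ is $q^2K_0(q\rho)/2\pi$, so
\begin{align}
U_Z&=q^2\int_1^\infty K_0(q\rho)J_0(p\rho)\,\rho\,d\rho\nonumber\\
&=\frac{q^2}{k^2}\bigl[qK_1(q)J_0(p)-pJ_1(p)K_0(q)\bigr].\label{UZ}
\end{align}
The limit $k\to0$ shows that $N=0$ and $M_+=U_Z$. This function takes negative values, so it attains its minimum at some $\mathbf k$ with $q>0$. Rescaling the integration variable in (\ref{UZ}) gives
\[
(p\partial_p+q\partial_q)U_Z=-q^2K_0(q)J_0(p).
\]
Hence $J_0(p)=0$ at the minimum, and there
\begin{equation}\label{UZmin}
U_Z=-pJ_1(p)\,\frac{q^2K_0(q)}{p^2+q^2}.
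\end{equation}
At the first zero $p=2.4048$, this is stationary in $q$ when
\[
\frac{2p^2}{p^2+q^2}=\frac{qK_1(q)}{K_0(q)} .
\]
The left side decreases. The right side increases, since its derivative is $q(K_1^2-K_0^2)/K_0^2>0$. So the root is unique. From the tables \cite{AS} it is $q=1.18$, and $U_Z=-0.0793$ there. The other zeros of $J_0$ have $p>5.5$. The bounds $|J_1|<0.59$ and $q^2K_0<\sqrt{\pi/2}\,q^{3/2}e^{-q}<0.52$ show that (\ref{UZmin}) is then smaller than $0.056$ in modulus. The minimum is therefore attained only on the two circles $p=p_*$, $k_z=\pm q_*$, with
\begin{equation}\label{dataZ}
p_*=2.405,\quad q_*=1.18,\quad \delta_Z\equiv\delta_+(Z)=0.0793 .
\end{equation}
The unstable wave is oblique, at $64^\circ$ to the dipoles. It reflects the attraction between dipolar chains that are staggered along $z$, which is familiar from electrorheological fluids \cite{Tao}.

Take now the slab $|z|<1$. The transform of $D$ in $x,y$ is $-pe^{-p|z|}/2$, so
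\begin{align}
U_S&=-p\int_1^\infty e^{-pz}\cos qz\,dz\nonumber\\
&=\frac{pe^{-p}}{k^2}(q\sin q-p\cos q).\label{US}
\end{align}
Here $N=1$ and $M_-=-U_S$. Since $(p\partial_p+q\partial_q)U_S=pe^{-p}\cos q$, the maximum of $U_S$ has $\cos q=0$. For such $q\ge3\pi/2$ we have $|U_S|\le pe^{-p}/q<0.08$. For $q=\pi/2$ the maximum is at the only positive root of $p^3+p^2+q^2p=q^2$. We again get two circles, now with
\begin{equation}\label{dataS}
p_*=0.682,\quad q_*=\pi/2,\quad \delta_S\equiv\delta_-(S)=0.1847 .
\end{equation}

These two bodies are extremal. Let $\Omega$ be a convex body of revolution about $z$, whose surface meets the magic cone at $\rho=\rho_0$, $|z|=z_0$. By convexity and symmetry, $\Omega$ contains all points with $\rho<\rho_0$ and $|z|<z_0$, and no point with $\rho>\rho_0$ and $|z|>z_0$. Consequently $Z\succ\Omega\succ S$ for the cylinder $\rho<\rho_0$ and the slab $|z|<z_0$. The law (\ref{mono}) gives the second result.

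(B) \emph{Every convex body of revolution about the dipole axis satisfies}
\begin{equation}\label{sharp}
\begin{split}
\delta_Z-2N&\le\delta_+\le\delta_Z,\\
\delta_S-2(1-N)&\le\delta_-\le\delta_S .
\end{split}
\end{equation}
\emph{The upper bounds are sharp, being approached by long rods $(N\to0)$ and thin discs $(N\to1)$. The instability is present whenever $N<0.039$ for $C_{dd}>0$, and whenever $N>0.908$ for $C_{dd}<0$.}

For spheroids with semi-axes $a,a,\lambda a$ we can say more.

(C) \emph{There are numbers $\lambda_\pm$ such that $\delta_+>0$ exactly when $\lambda>\lambda_+$, and $\delta_->0$ exactly when $\lambda<\lambda_-$. They satisfy}
\begin{equation}\label{lambda}
1.4\le\lambda_+<5,\qquad 0.06<\lambda_-\le0.75 .
\end{equation}

Indeed, two spheroids scaled to meet the magic cone on the same circles cross only there, and the one with larger $\lambda$ is more elongated. By (\ref{mono}), $\delta_\pm$ are monotone and continuous in $\lambda$. It remains to check the four values
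\[
\lambda=0.06,\ \ 0.75,\ \ 1.4,\ \ 5,
\]
for which the standard formulas \cite{LL} give
\[
N=0.9125,\ \ 0.4126,\ \ 0.2488,\ \ 0.0558 .
\]
The case $\lambda=0.06$ follows from (\ref{sharp}).

For $\lambda=1.4$ (sign $+$) and $\lambda=0.75$ (sign $-$) we compare with the sphere through the same circles. In both cases $\Delta N<0.085$. We use $1-\cos\xi\le\min(2,\xi^2/2)$ in (\ref{compare}) and average over the azimuth. This shows that $M_\pm$ lies below (\ref{Mball}) by at most
\begin{equation}\label{loss}
0.085\min\bigl\{2,\ x^2(l_1\sin^2\theta+l_2\cos^2\theta)\bigr\},\quad x=kb .
\end{equation}
Here $l_1=\max_T\rho^2/4b^2$ and $l_2=\max_Tz^2/2b^2$. They are at most $(0.25,\,0.82)$ in the first case and $(0.32,\,0.5)$ in the second. For $x^2\le8$ we have $F>0.39$ and
\[
1-F\ge x^2/10-x^4/280\ge x^2/14 .
\]
The coefficients of $\sin^2\theta$ and $\cos^2\theta$ in $M_\pm$ for the sphere then exceed $0.085\,l_1x^2$ and $0.085\,l_2x^2$, respectively. For $x^2\ge8$ we have $-0.09<F<0.4$, so the sphere has $M_\pm>0.2$, while (\ref{loss}) is at most $0.17$. Thus $\delta_+=0$ at $\lambda=1.4$ and $\delta_-=0$ at $\lambda=0.75$.

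For $\lambda=5$ we compare with the cylinder $\rho<1$, so that $a^2=1+1/(2\lambda^2)$. At the wave vector (\ref{dataZ}), formula (\ref{compare}) gives
\[
M_+\le-\delta_Z+N+\int_T|D|\,|J_0(p_*\rho)|\,d\mathbf r .
\]
In the polar part of $T$ we have $\rho<1$, $z^2>\lambda^2(1-\rho^2)$ and $|D|\le1/(2\pi|z|^3)$. The product formula for $J_0$ gives $0\le J_0(p_*\rho)\le1-\rho^2$. This part therefore contributes at most $1/(2\lambda^2)$. The equatorial part has volume less than $\pi/(\sqrt2\lambda^2)$, and in it $|D|\le1/4\pi$ and $|J_0|\le p_*(a-1)$. It contributes less than $0.11/\lambda^4$. Hence
\[
M_+<-0.0792+0.0559+0.0200+0.0002<0,
\]
which completes the proof of (C).

We turn to the question of what the instability means for the ground state. With isotropic forces in three dimensions, a crystal appears through a first-order transition before the roton softens, because triangles of critical wave vectors give a cubic term in the energy \cite{Pomeau}. Continuous transitions have been found numerically in tubes \cite{Smith} and at an isolated point in planar geometry \cite{ZMP}. For a class of integrable potentials, Lewin and Nam \cite{LN} proved that a transition occurs whenever the Fourier transform changes sign, without identifying the new state. In our problem the critical wave vectors have $k_z\approx\pm q_*$ and cannot form a triangle. In Landau's theory this suggests a continuous transition. We shall prove it for density variations of arbitrary amplitude and in arbitrarily large volumes.

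From now on $\Omega$ is a convex body of revolution. We take $\rho_0$ as the unit of length for $C_{dd}>0$, and $z_0$ for $C_{dd}<0$. Let $\mathcal R$ be the pair of circles (\ref{dataZ}) or (\ref{dataS}), and let $k_*^2=p_*^2+q_*^2$. Put
\[
w=M_\pm+\delta_\pm\ge0,\quad \epsilon=\frac{g_r-g}{|C_{dd}|},\quad\beta=\frac{4mn_0|C_{dd}|}{\hbar^2}.
\]
Consider a density $n_0(1+u)\ge0$ which is periodic in a rectangular box, with $\langle u\rangle=0$. Brackets denote averages over the box, $\|u\|_j=\langle|u|^j\rangle^{1/j}$, and $\|u\|=\|u\|_2$. A flow only adds kinetic energy, so we set $\mathbf v=0$. The energy per particle, counted from the uniform state in units of $\hbar^2/8m$, is
\begin{equation}\label{energy}
\begin{split}
\mathcal E[u]&=I[u]+\beta\sum_{\mathbf k\ne0}(w(\mathbf k)-\epsilon)|u_{\mathbf k}|^2,\\
I[u]&=4\langle|\nabla\sqrt{1+u}|^2\rangle=\Bigl\langle\frac{|\nabla u|^2}{1+u}\Bigr\rangle .
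\end{split}
\end{equation}
Let $e$ be the infimum of $\mathcal E$ over all $u$ and all boxes. By (\ref{spectrum}), the critical density corresponds to
\begin{equation}\label{betac}
\beta_c=\min_{w(\mathbf k)<\epsilon}\frac{k^2}{\epsilon-w(\mathbf k)}.
\end{equation}
We denote a minimizing wave vector by $\mathbf k_c$ and put $\nu=n_0/n_c=\beta/\beta_c$.

(D) \emph{There are $N_0,\epsilon_0>0$ and $\nu_0>1$ such that the following holds when $N_\pm\le N_0$ and $0<\epsilon\le\epsilon_0$. For $\nu\le1$, every $u\ne0$ has $\mathcal E[u]>0$. For $1<\nu\le\nu_0$, the number $-e$ lies between two positive multiples of $(\nu-1)^2$, and every state with $\mathcal E\le e/2$ has $\|u\|^2$ between two positive multiples of $\nu-1$.}

(E) \emph{Fix any $\nu>1$, and let $N_\pm\to0$ and $\epsilon\to0$ at arbitrary relative rates. Then $\epsilon\beta_c\to k_*^2$ and}
\begin{equation}\label{elimit}
e\to-k_*^2\,\frac{(\nu-1)^2}{2\nu}.
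\end{equation}
\emph{States with $\mathcal E-e\to0$ approach the plane waves}
\begin{equation}\label{stripe}
u=\sqrt{1-\nu^{-2}}\,\cos(\mathbf k\cdot\mathbf r+\varphi_0),\qquad\mathbf k\in\mathcal R.
\end{equation}
\emph{More precisely, on a ball of any fixed radius about a random point of the box, the $L^2$ distance from $u$ to the family (\ref{stripe}) tends to zero in probability.}

To prove these statements, let $w_\infty$ be the function $w$ for the limiting cylinder or slab. It vanishes on $\mathcal R$ and has a positive lower bound outside each neighbourhood of $\mathcal R$. By (\ref{compare}) and (\ref{mono}),
\begin{equation}\label{wclose}
|w-w_\infty|\le2N_\pm .
\end{equation}
Put $q_0=2q_*/3$. Fix a compact symmetric neighbourhood $\Sigma$ of $\mathcal R$ inside the set $q_0<|k_z|<2q_0$. Fix also a smooth even function $0\le\chi\le1$, compactly supported in this set and equal to $1$ on $\Sigma$. For small $N_0$ there is a fixed $\gamma>0$ with $w\ge\gamma$ outside $\Sigma$. Below, $c$ and $\Gamma$ are positive constants that depend only on $\Sigma$ and $\chi$ and may change from line to line. We write
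\[
X=\|u\|^2,\qquad Y=\sum_{\mathbf k\notin\Sigma}|u_{\mathbf k}|^2 .
\]
The central estimate is
\begin{equation}\label{key}
I[u]\ge\sum_{\mathbf k\in\Sigma}k^2|u_{\mathbf k}|^2+c\min(X,X^2)-\Gamma Y .
\end{equation}

We first remove the high peaks of the density. Define
\[
s(\mathbf r)=\sum_{j\in\mathbb Z}\eta_j\,u\Bigl(\mathbf r+\frac{2\pi j}{3q_0}\mathbf e_z\Bigr),\quad
\eta_j=\frac13\Bigl(\frac{\sin(\pi j/3)}{\pi j/3}\Bigr)^2 .
\]
In Fourier space this average is multiplication by the $3q_0$-periodic function that equals $(1-|k_z|/q_0)_+$ for $|k_z|\le3q_0/2$. It vanishes on $\Sigma$, so $\|s\|^2\le Y$. Since $\sum\eta_j=1$, $\eta_0=1/3$ and $1+u\ge0$, we have $1+s\ge(1+u)/3$. Therefore $\sigma=(u-3)_+$ satisfies
\[
\sigma\le(3s-1)_+\le\min(3|s|,\,9s^2/4),
\]
which gives
\begin{equation}\label{peaks}
\|\sigma\|^2\le9Y,\qquad\langle\sigma\rangle\le9Y/4 .
\end{equation}
The truncated function $\tilde u=u-\sigma$ lies between $-1$ and $3$, and $I[\tilde u]\le I[u]$.

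Next write $\tilde u=\phi+h$, where $\phi_{\mathbf k}=\chi(\mathbf k)\tilde u_{\mathbf k}$. Then $\|h\|\le\sqrt Y+\|\sigma\|\le4\sqrt Y$. A smooth compactly supported Fourier multiplier is a convolution with an integrable kernel. It is therefore bounded in every norm $\|\cdot\|_j$, uniformly in the box. Hence $|\phi|\le\Gamma$, and
\[
\|\nabla\phi\|_4+\|\Delta\phi\|_4+\|\partial_z^{-1}\phi\|_4\le\Gamma\|\phi\|_4 .
\]
Integration by parts gives $\langle\phi^4\rangle=-3\langle\phi^2\,\partial_z\phi\,\partial_z^{-1}\phi\rangle$, and H\"older's inequality then yields
\begin{equation}\label{quartic}
\langle\phi^2|\nabla\phi|^2\rangle\ge c\|\phi\|_4^4 .
\end{equation}

Completing the square shows that, for any vector field $\mathbf G$,
\[
I[\tilde u]\ge\langle2\nabla\tilde u\cdot\mathbf G-(1+\tilde u)G^2\rangle .
\]
We choose $\mathbf G=(1-\tau\phi)\nabla\phi$, with a fixed $\tau>0$ so small that $\tau(1+|\phi|)\le1$. Expanding, we find
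\begin{multline}\label{expand}
I[\tilde u]\ge\langle|\nabla\phi|^2+2\nabla h\cdot\nabla\phi\rangle-\langle\phi|\nabla\phi|^2\rangle\\
+\tau\langle(2-\tau-\tau\phi)\phi^2|\nabla\phi|^2\rangle\\
+\langle h\,[2\tau\nabla\cdot(\phi\nabla\phi)-G^2]\rangle .
\end{multline}
The second term vanishes, because three numbers with moduli in $(q_0,2q_0)$ cannot add up to zero. The third is at least $c\|\phi\|_4^4$ by (\ref{quartic}). The fourth is bounded in modulus by $\Gamma\|h\|\,\|\phi\|_4^2$, hence by half of the third plus $\Gamma Y$.

The first term of (\ref{expand}) equals $\sum P|\tilde u_{\mathbf k}|^2$, with $P=k^2\chi(2-\chi)$. Replacing $\tilde u$ by $u$ changes it by
\[
2\langle\sigma\,P(-i\nabla)\tilde u\rangle+\sum P|\sigma_{\mathbf k}|^2\le\Gamma Y,
\]
where we used (\ref{peaks}) and $|P(-i\nabla)\tilde u|\le\Gamma$. Since $P\ge0$ and $P=k^2$ on $\Sigma$, we obtain
\[
I[u]\ge\sum_{\mathbf k\in\Sigma}k^2|u_{\mathbf k}|^2+c\|\phi\|^4-\Gamma Y .
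\]
Finally $\|u\|\le\|\phi\|+7\sqrt Y$, so either $X\le196Y$ or $X\le4\|\phi\|^2$. In both cases $\min(X,X^2)\le\Gamma(\|\phi\|^4+Y)$, and (\ref{key}) follows.

Now let $\epsilon\le\gamma/2$. The set $w<\epsilon$ lies in $\Sigma$ and contains a zero of $w$, so (\ref{betac}) gives $q_0^2\le\epsilon\beta_c\le\Gamma$. Insert (\ref{key}) into (\ref{energy}) at $\beta=\beta_c$. The coefficients $k^2+\beta_c(w-\epsilon)$ on $\Sigma$ are nonnegative. The coefficient of $Y$ is at least $\beta_c\gamma/2-\Gamma$, which is positive for small $\epsilon_0$. Thus, writing $\mathcal E_\nu$ for the energy at the given $\nu$,
\[
\mathcal E_1\ge c\min(X,X^2).
\]
For $\nu\le1$ we have $\mathcal E_\nu=(1-\nu)I+\nu\mathcal E_1$, which is positive unless $u=0$. For $\nu>1$,
\begin{equation}\label{lower}
\mathcal E_\nu\ge c\min(X,X^2)-\Gamma(\nu-1)X .
\end{equation}

For an upper bound take $u=\alpha\cos\mathbf k_c\cdot\mathbf r$ and put $\kappa=\sqrt{1-\alpha^2}$. Then $I=k_c^2(1-\kappa)$, and the interaction term is $-\nu k_c^2\alpha^2/2$. We use the identity
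\begin{equation}\label{square}
1-\kappa-\frac\nu2(1-\kappa^2)=\frac\nu2\Bigl(\kappa-\frac1\nu\Bigr)^2-\frac{(\nu-1)^2}{2\nu}.
\end{equation}
The choice $\kappa=1/\nu$ gives
\begin{equation}\label{upper}
e\le-k_c^2\,\frac{(\nu-1)^2}{2\nu}.
\end{equation}
For $\nu$ close to $1$, inequality (\ref{lower}) shows that negative energy requires $X\le\Gamma(\nu-1)$, and that $e\ge-\Gamma(\nu-1)^2$. Together with (\ref{upper}) it also shows that $\mathcal E\le e/2$ requires $X\ge c(\nu-1)$. This proves (D).

In the limit considered in (E), the set $w<\epsilon$ shrinks to $\mathcal R$ by (\ref{wclose}). Hence $k_c\to k_*$ and $\epsilon\beta_c\to k_*^2$, and (\ref{upper}) gives the upper bound in (\ref{elimit}). For the lower bound take any sequence of states with $\mathcal E\le0$. From (\ref{energy}) and (\ref{wclose}),
\begin{equation}\label{conc}
\sum w_\infty|u_{\mathbf k}|^2\le(\epsilon+2N_\pm)X,\qquad I\le\beta\epsilon X .
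\end{equation}
Thus $Y=o(X)$. Since $\sqrt X\le3+3\sqrt Y$ by (\ref{peaks}), both $X$ and $I$ stay bounded, and $\|\sigma\|\to0$.

Translate each state by a vector drawn uniformly from its box. The random functions $\sqrt{1+u}$ then have bounded mean square $H^1$ norm on each ball. By the Rellich and Prokhorov theorems, a subsequence of the $u$ converges in law, in $L^2_{\rm loc}$, to a stationary random function $u_\infty\ge-1$. We denote expectation by $\mathsf E$. Because $\tilde u$ is bounded and $\|\sigma\|\to0$, we have $X\to\mathsf E\,u_\infty^2$. By lower semicontinuity, $\liminf I\ge4\mathsf E|\nabla\sqrt{1+u_\infty}|^2$.

For a smooth compactly supported test function $\zeta$, the mean square of $\int u\,(\Delta+k_*^2)\zeta$ is
\[
\sum(k^2-k_*^2)^2|\hat\zeta(\mathbf k)|^2|u_{\mathbf k}|^2 .
\]
It tends to zero by (\ref{conc}). The same holds with $\partial_z^2+q_*^2$ in place of $\Delta+k_*^2$. Therefore, almost surely,
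\[
u_\infty={\rm Re}\,[A(x,y)e^{iq_*z}],\qquad(\partial_x^2+\partial_y^2+p_*^2)A=0 .
\]
Positivity of the density gives $|A|\le1$, so $A$ is smooth with bounded derivatives. For $\xi>0$, stationarity allows us to integrate by parts and to average over a period in $z$:
\begin{align*}
\mathsf E\,\frac{|\nabla u_\infty|^2}{1+\xi+u_\infty}&=k_*^2\,\mathsf E\,u_\infty\ln(1+\xi+u_\infty)\\
&=k_*^2\,\mathsf E\bigl[1+\xi-\sqrt{(1+\xi)^2-|A|^2}\bigr].
\end{align*}
Let $\xi\to0$ and put $\kappa=\sqrt{1-|A|^2}$. Using $\mathcal E\ge I-\beta\epsilon X$, we obtain
\[
\liminf\mathcal E\ge k_*^2\,\mathsf E\Bigl[1-\kappa-\frac\nu2(1-\kappa^2)\Bigr].
\]
The identity (\ref{square}) now gives the lower bound in (\ref{elimit}).

If $\mathcal E-e\to0$, the same identity forces $\kappa=1/\nu$ almost surely, so $A=\sqrt{1-\nu^{-2}}\,e^{i\varphi}$. The equation for $A$ becomes $\Delta\varphi=0$ and $|\nabla\varphi|^2=p_*^2$. Then
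\[
0=\Delta|\nabla\varphi|^2=2\sum_{ij}(\partial_i\partial_j\varphi)^2,
\]
so $\varphi$ is linear. Every subsequential limit is thus concentrated on the family (\ref{stripe}), which proves (E).

The layers (\ref{stripe}) break both translation symmetry and the rotation symmetry about the dipoles. Their normal makes an angle of $64^\circ$ with the dipoles for rods and $23^\circ$ for discs. The density stays positive, and Leggett's formula \cite{Leggett} applied to this profile gives the superfluid fraction $\langle(1+u)^{-1}\rangle^{-1}=n_c/n_0$ across the layers.

Some restriction on $\epsilon$ in (D) is necessary. Let $\mathbf k_m$ minimize $M_\pm$. Gather the particles into thick sheets, parallel to the dipoles for $C_{dd}>0$ and normal to them for $C_{dd}<0$, with density $n_1(1+\cos\mathbf k_m\cdot\mathbf r)$ inside. As the thickness grows, the part of the energy per particle that depends on $n_1$ tends to
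\[
\tfrac14n_1\bigl[2(g-g_p)+(g-g_r)\bigr].
\]
This is unbounded below when $g<(2g_p+g_r)/3$. In the lowest third of the window the uniform state is therefore never the ground state in the thermodynamic limit.

Let us briefly discuss the range of these results. The potentials of electric and magnetic point dipoles differ by a delta function at the origin. The origin lies in $\Omega$, so everything above holds for both kinds of dipoles. A smooth cutoff that is an average of sharp ones has the averaged functions $M_\pm$. Statement (A) and the upper bounds in (B) therefore extend to such cutoffs whenever the bodies being averaged satisfy their hypotheses.

For rods in the regime (E), with $C_{dd}=12\pi\hbar^2a_{dd}/m$, the critical density is $n_c\approx0.048/(\epsilon\,a_{dd}\rho_0^2)$, where $\epsilon<0.08$. For bare diatomic molecules this is far above the density of an ultracold gas. The instability matters only when the dipolar force is switched off over a large region. Equation (\ref{euler}) also neglects pair correlations, and we make no claim about strongly correlated shielded molecules.

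In conclusion, the finite-size instability of a dipolar condensate is an effect of the shape of the molecules. It is absent for spheres, grows monotonically with elongation for ordinary dipoles and with flattening for reversed ones, and obeys the sharp bounds (\ref{sharp}). For slender molecules near the upper edge of the window, the spectrum (\ref{spectrum}) gives the exact point of a continuous transition. We have only bracketed the thresholds $\lambda_\pm$, and exact periodicity of the ground state at nonzero $\epsilon$ remains open.

\end{document}
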